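# A short proof of the Bannai–Ito conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Bang, Dubickas, Koolen and Moulton that there are only finitely many distance-regular graphs of any fixed valency $k\ge3$. The proof also shows that such a graph has diameter at most $k^{O(k^{3/2})}$. The new observation is that a long constant stretch in the middle of the intersection array produces two large sets of vertices at constant distance from each other. A Moore-type bound and a mixing bound then give incompatible estimates for the size of these sets.

## 1. Introduction

A finite connected graph $\Gamma$ of diameter $D$ is *distance-regular* if there are numbers $c_i,a_i,b_i$ such that, whenever $d(x,y)=i$, the vertex $y$ has exactly $c_i$, $a_i$, $b_i$ neighbours at distance $i-1$, $i$, $i+1$ from $x$, respectively. Such a graph is regular of valency $k=b_0=c_i+a_i+b_i$.

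**Theorem.** *A distance-regular graph of valency $k\ge 3$ has diameter at most $k^{O(k^{3/2})}$, where the implied constant is absolute. In particular, there are only finitely many distance-regular graphs of each valency $k\geq 3$.*

Call $(c_i,a_i,b_i)$ the *type* of the index $i$. A *run* is a maximal interval of $\{1,\dots,D-1\}$ on which the type is constant. The first run $\{1,\dots,h\}$ is the *head*, and we write its type as $(1,a,b)$. A later run of type $(b,a,1)$, if there is one, is the *tail*. All other runs are *middle runs*.

### Previous results

The finiteness statement was conjectured by Bannai and Ito [5, p. 237].

- Ivanov [11] proved that $D\le 4^kh$, so the problem is to bound $h$.
- Bannai and Ito [6] proved the conjecture for $k=3,4$ and for bipartite graphs. They also bounded $h$ for triangle-free graphs whose middle runs have bounded total length.
- Koolen and Moulton [12] settled $k=5,6,7$.
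- Bang, Koolen and Moulton [4], extending this work and work of Suzuki, bounded $h$ whenever the middle runs have total length at most $\epsilon(k)h$, for a suitable $\epsilon(k)>0$.
- Bang, Dubickas, Koolen and Moulton [3] proved the full conjecture.

The 55-page proof in [3] relies on [11] and on the 27-page paper [4]. It is outlined in [9, §8.1], and it is the only proof I know of. It estimates the multiplicities of all eigenvalues in carefully chosen intervals, deduces that conjugate eigenvalues cluster, and contradicts this by a discriminant estimate. No explicit diameter bound is stated there. Strong explicit bounds are known under extra hypotheses, for example $D\le 4k/(a_1+4)$ when $c_2>2$; see [8] and its references.

### What is new

The new step is Proposition 6: once $h$ is large in terms of $k$, every middle run has length $O(\sqrt k)$. Its proof works in the graph itself and uses neither eigenvalue multiplicities nor number theory. It replaces the whole of the main argument of [3]. It also makes [4] unnecessary, because it leaves only the case of middle runs of bounded total length. That case yields to the original idea of Bannai and Ito, which we carry out in Section 4. To my knowledge the explicit bound in the Theorem is also new.

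We include a proof of Ivanov's bound as well. Thus the only results we quote are Cauchy's interlacing theorem and the three textbook facts below.

### Standard facts and notation

Let $A$ be the adjacency matrix of $\Gamma$. Let $k_i$ be the number of vertices at distance $i$ from a given vertex. The following facts are in [7, §4.1].

**(F1)** The $b_i$ are non-increasing and the $c_i$ are non-decreasing. We have $k_ib_i=k_{i+1}c_{i+1}$, and $1\le b_i,c_i\le b_1$ for $1\le i\le D-1$.

**(F2)** The $(x,y)$ entry of a polynomial in $A$ depends only on $d(x,y)$.

**(F3)** The distinct eigenvalues of $A$ are the $D+1$ simple eigenvalues of the symmetric tridiagonal matrix $J$, indexed by $0,\dots,D$, with $J_{ii}=a_i$ and $J_{i,i+1}=\sqrt{b_ic_{i+1}}$. Let $(p_i(\theta))_{i=0}^D$ be the $\theta$-eigenvector of $J$ with $p_0(\theta)=1$. Then $\theta$ has multiplicity $|V(\Gamma)|/K(\theta)$ as an eigenvalue of $A$, where
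$$K(\theta)=\sum_{i=0}^D p_i(\theta)^2 .$$
(This is Biggs' formula. In the usual notation, $p_i=\sqrt{k_i}\,u_i$.)

We assume throughout that $k\ge3$ and $D\ge2$. By (F1), $b_i-c_i$ lies in $[1-b,\,b-1]$ and strictly decreases from each run to the next. So there are fewer than $2k$ runs, and the tail, if it exists, is the last one.

If $h\ge2$, then $b\ge2$. Indeed, suppose $b=1$, so that $a=k-2$. Then two non-adjacent neighbours of a vertex are both adjacent to all its other neighbours. This gives $c_2\ge k-1>1$, so $h=1$.

Constants implied by $O(\cdot)$ are absolute. We write $U\ll V$, or $V\gg U$, if $U\le k^{O(k^{3/2})}V$. Thus a product of $O(k^{3/2})$ factors, each of size $O(k)$, is $\ll1$. A reader interested only in finiteness may read $\ll$ as "at most, up to a factor depending only on $k$". Our goal is to prove $D\ll1$.

## 2. Distances within a run

Let $B(z,x)$ and $C(z,x)$ be the sets of neighbours of $x$ that are, respectively, farther from $z$ and closer to $z$ than $x$ is. The following observation is standard.

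**Lemma 1.** *Let $z\sim z'$, $d(x,z)=j$ and $d(x,z')=j+1$.*

*(a) If $b_j=b_{j+1}$, then $B(z,x)=B(z',x)$.*

*(b) If $j$ and $j+1$ lie in the same run, then $d(x',z')=d(x',z)+1$ for every neighbour $x'$ of $x$.*

*Proof.* The triangle inequality gives $B(z',x)\subseteq B(z,x)$ and $C(z,x)\subseteq C(z',x)$. Comparing sizes gives (a). In (b), both inclusions are equalities, so the step from $x$ to $x'$ changes the distances to $z$ and to $z'$ by the same amount. ∎

**Lemma 2** (Ivanov [11]). *A run that starts at $i\ge2$ does not contain $2i$. Consequently $D\le4^kh$.*

*Proof.* Suppose the run contains $2i$. Choose $x,y,z$ with $d(x,y)=i$, $d(y,z)=i-1$ and $d(x,z)=2i-1$. Since $2i-1$ has the same type as $i$, we can choose a neighbour $z'$ of $z$ as follows.

- Case 1: $b_{i-1}>b_i$. Take $z'\in B(y,z)\setminus B(x,z)$.
- Case 2: $b_{i-1}=b_i$, and hence $c_{i-1}<c_i$. Take $z'\in C(x,z)\setminus C(y,z)$.

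In both cases $d(y,z')\in\{i-1,i\}$, so $|B(z',y)|\ge b_i=|B(x,y)|$. The non-empty set $C(z,y)$ is contained in $B(x,y)$ and is disjoint from $B(z',y)$. Hence there is a vertex $w\in B(z',y)\setminus B(x,y)$.

We have $d(w,x)\le i$ and $d(w,z)\le i$. Fix a shortest path from $x$ to $w$. By the triangle inequality, each vertex $v\ne w$ on this path satisfies $i\le d(v,z)\le 2i-1$.

In Case 1, $d(w,z')=i+1$, and so $d(w,z)=i$. Lemma 1(b) carries the relation $d(v,z')=d(v,z)+1$ along the path from $w$ to $x$. Thus $z'\in B(x,z)$, a contradiction.

In Case 2, the relation $d(v,z)=d(v,z')+1$ holds at $v=x$. It fails at $v=w$, since $d(w,z)\le i\le d(w,z')$. Let $v$ be the last vertex of the path at which it holds. Lemma 1(b) forces $d(v,z)=i$ and $d(v,z')=i-1$. Then $d(x,v)\ge i-1$, so $v\sim w$. Now $w\in B(z',v)\setminus B(z,v)$, contradicting Lemma 1(a).

This proves the first claim. List the starting indices of the runs after the head, followed by $D$. The list begins with $h+1\le 2h$, it has fewer than $2k$ terms, and each term is at most twice the previous one. Hence $D\le4^kh$. ∎

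The next lemma says that, within a run, $d(x,z)$ is a function of $x$ plus a function of $z$.

**Lemma 3.** *Suppose that one run contains $j-1,j,\dots,j+2n-1$, and let $d(x_0,z_0)=j$. Consider the subgraphs induced on*
$$\{x: j\le d(x,z_0)<j+n\}\qquad\text{and}\qquad\{z: j\le d(x_0,z)<j+n\}.$$
*Let $X$ be the connected component of $x_0$ in the first, and $Z$ the connected component of $z_0$ in the second. Then*
$$d(x,z)=d(x,z_0)+d(x_0,z)-j\qquad\text{for all }x\in X,\ z\in Z. \tag{1}$$

*Proof.* If $x\sim x'$, $z\sim z'$, and the four distances between $\{x,x'\}$ and $\{z,z'\}$ lie in one run, then
$$d(x,z')-d(x,z)=d(x',z')-d(x',z). \tag{2}$$
Indeed, if either side is non-zero, this is Lemma 1(b) after renaming the vertices.

Formula (1) is trivial if $x=x_0$ or $z=z_0$. Otherwise we use induction on $d_X(x_0,x)+d_Z(z_0,z)$, where $d_X$ and $d_Z$ denote distance inside $X$ and $Z$. Let $x'$ precede $x$ on a shortest path from $x_0$ in $X$. Let $z'$ precede $z$ on a shortest path from $z_0$ in $Z$.

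By induction, (1) holds for $(x',z')$, $(x,z')$ and $(x',z)$. These three distances therefore lie in $[j,\,j+2n-2]$, and so $d(x,z)\in[j-1,\,j+2n-1]$. Thus (2) applies, and it gives (1) for $(x,z)$. ∎

## 3. Middle runs are short

From now on we assume $h\ge2$, so that $b\ge2$. Put
$$R=a+2\sqrt b,\qquad \lambda=\sqrt b+\tfrac14,\qquad \mu=\sqrt b+\tfrac18 .$$

We need two estimates. The first is a Moore-type bound, in the spirit of [2] and [10].

**Lemma 4.** *Let $g$ be a non-negative, non-zero function on the vertices, with $Ag\ge(R+\frac1{12})g$ pointwise. Then the support of $g$ has at least $\lambda^h$ elements.*

*Proof.* Put $q=\lambda/b\le1$ and $\theta=q^{-1}+a+bq$. Then
$$\theta=R+(\lambda-\sqrt b)^2/\lambda<R+\tfrac1{12},$$
so $Ag\ge\theta g$. Also $\theta\ge kq$, because $k=1+a+b$.

Scale $g$ so that its maximum is $g(x)=1$. Let $t_i$ be the average of $g$ over the vertices at distance $i$ from $x$. Averaging $Ag\ge\theta g$ over the same vertices gives
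$$kt_1\ge\theta t_0,\qquad t_{i-1}+at_i+bt_{i+1}\ge\theta t_i\quad(1\le i\le h).$$
The first inequality gives $t_1\ge qt_0$. The second shows that $t_i\ge qt_{i-1}$ implies $t_{i+1}\ge qt_i$. Hence $t_h\ge q^h$. Since $g\le 1$, its support has at least $k_ht_h\ge b^hq^h=\lambda^h$ elements. ∎

The second estimate is the argument of the expander mixing lemma [1], applied to a resolvent of $A$.

**Lemma 5.** *Let $h\le j<D$. Let $X_0,Z_0,Z_1$ be sets of vertices, each of size at least $N>0$. Suppose that $d(x,z)=j+s$ for all $x\in X_0$, $z\in Z_s$ and $s\in\{0,1\}$. Then*
$$N\le 4\,(2k)^{j-h+2}\mu^h .$$

*Proof.* Put $\tau=\mu\sqrt{-1}$ and $\zeta=a+\tau+b/\tau$. The real part of $\zeta$ is $a$, and its imaginary part $\mu-b/\mu$ lies in $[\frac18,\frac14]$. Since $A$ is real and symmetric, $G=(A-\zeta I)^{-1}$ exists and has operator norm at most $8$.

The matrix $G$ is a polynomial in $A$, so by (F2) we can write $G_{xy}=f_{d(x,y)}$. Put $F_i=\max(|f_i|,|f_{i+1}|)$. The $X_0\times Z_s$ submatrix of $G$ is constant, so its norm is $|f_{j+s}|\sqrt{|X_0||Z_s|}$. Therefore
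$$F_j\le 8/N .$$

The equation $(A-\zeta I)G=I$ gives
$$kf_1-\zeta f_0=1,\qquad c_if_{i-1}=(\zeta-a_i)f_i-b_if_{i+1}\quad(1\le i<D).$$
Since $|\zeta|\le k$ and $|\zeta-a_i|\le k$, it follows that $1\le2kF_0$ and $F_{i-1}\le2kF_i$.

In the head we can do better. For $1\le i\le h$ the recurrence is $f_{i-1}=(\tau+b/\tau)f_i-bf_{i+1}$. Solving it gives, for $0\le r\le h$,
$$f_{h-r}=S_{r+1}f_h-bS_rf_{h+1},\qquad\text{where } S_r=\frac{\tau^r-(b/\tau)^r}{\tau-b/\tau}.$$
As $|\tau-b/\tau|=\mu+b/\mu$ and $b/\mu\le\mu$, we have $|S_r|\le\mu^{r-1}$. Hence $F_0\le k\mu^hF_h$. Altogether,
$$1\le 2k\cdot k\mu^h\cdot(2k)^{j-h}\cdot 8/N ,$$
which is the claim. ∎

From now on let $n=\lceil8\sqrt k\,\rceil$.

**Proposition 6.** *If some middle run has more than $2n$ elements, then $h\ll1$.*

*Proof.* Take the first such run. Let $(\gamma,\alpha,\beta)$ be its type and let $j-1$ be its first index. Only middle runs of length at most $2n$ lie between it and the head, so $j-h\le4kn$.

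Take $x_0,z_0,X,Z$ as in Lemma 3. For $0\le s<n$ put
$$X_s=\{x\in X:d(x,z_0)=j+s\},\qquad Z_s=\{z\in Z:d(x_0,z)=j+s\}.$$
A vertex of $X_s$ has $\gamma$ neighbours in $X_{s-1}$ (if $s>0$), $\alpha$ neighbours in $X_s$, and $\beta$ neighbours in $X_{s+1}$ (if $s<n-1$). Define
$$g=(\gamma/\beta)^{s/2}\sin\frac{(s+1)\pi}{n+1}\ \text{ on }X_s,\qquad g=0\ \text{ outside }X,$$
and put
$$\theta=\alpha+2\sqrt{\beta\gamma}\,\cos\frac{\pi}{n+1}.$$
Then $Ag=\theta g$ on $X$, and $Ag\ge0=\theta g$ outside $X$.

We claim that $\theta>R+\frac1{12}$. We have
$$\alpha+2\sqrt{\beta\gamma}=k-(\sqrt\beta-\sqrt\gamma)^2\qquad\text{and}\qquad R=k-(\sqrt b-1)^2.$$
By (F1), $1\le\beta,\gamma\le b$. Also $\{\beta,\gamma\}\ne\{1,b\}$, because the run is a middle run. Hence
$$|\sqrt\beta-\sqrt\gamma|\le\max\big(\sqrt{b-1}-1,\ \sqrt b-\sqrt2\big)=\sqrt{b-1}-1,$$
and so
$$\alpha+2\sqrt{\beta\gamma}-R\ \ge\ 1-2\big(\sqrt b-\sqrt{b-1}\big)\ \ge\ 3-2\sqrt2\ >\ \tfrac16 .$$
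On the other hand,
$$2\sqrt{\beta\gamma}\Big(1-\cos\frac\pi{n+1}\Big)\le \frac{k\pi^2}{2n^2}\le\frac{\pi^2}{128}<\frac1{12}.$$
This proves the claim.

Lemma 4 now gives $|X|\ge\lambda^h$. Since $\beta|X_s|=\gamma|X_{s+1}|$, every $X_s$ has at least $N=\lambda^h/(nk^n)$ elements. By symmetry, so does every $Z_s$.

By (1), all distances between $X_0$ and $Z_s$ equal $j+s$. So Lemma 5 applies, and it gives
$$(\lambda/\mu)^h\le4nk^n(2k)^{4kn+2}\ll1 .$$
Finally, $(\lambda/\mu)^h=\big(1+\frac1{8\mu}\big)^h\ge \frac h{8\mu}$, so $h\ll1$. ∎

## 4. The case of short middle runs

The idea of this section is due to Bannai and Ito [6]; see also [4]. An eigenvalue just below $R$ has small multiplicity, but one of its algebraic conjugates has large multiplicity.

**Proposition 7.** *If every middle run has at most $2n$ elements, then $h\ll1$.*

*Proof.* Put $L=a-2\sqrt b$. We shall use twice that, for $0<\psi<\pi$, every solution of $y_{i+1}=2y_i\cos\psi-y_{i-1}$ has the form
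$$y_i=y_0\cos i\psi+(y_1-y_0\cos\psi)\,\frac{\sin i\psi}{\sin\psi}. \tag{3}$$

*Step 1: an eigenvalue $\theta$ just below $R$.* Delete from $J$ the rows and columns indexed by $0$, by $D$, by the middle runs, and by the first index of the tail if there is one. The number of deleted indices is $m\le4kn+3=O(k^{3/2})$.

What remains is a direct sum of at most two tridiagonal blocks with diagonal entries $a$ and off-diagonal entries $\sqrt b$. One of them has size $h$. Such a block of size $\ell$ has the eigenvalues
$$a+2\sqrt b\cos\frac{r\pi}{\ell+1}\qquad(1\le r\le\ell),$$
all of which lie in $(L,R)$. By interlacing, $J$ has at most $m$ eigenvalues $\ge R$ and at most $m$ eigenvalues $\le L$.

We may assume $h\ge3(m+1)$, since otherwise $h\ll1$. Let $\theta$ be the $(m+1)$-st largest eigenvalue of $J$. Then $\theta<R$. By interlacing again, $\theta$ is at least the $(m+1)$-st largest eigenvalue of the block of size $h$. Hence
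$$\theta=a+2\sqrt b\cos\varphi\qquad\text{with}\quad 0<\varphi\le\frac{(m+1)\pi}{h+1}\le\frac\pi3 .$$

*Step 2: $K(\theta)\gg h^2$.* Put $y_0=\sqrt{k/b}$, and put $y_i=p_i(\theta)$ for $1\le i\le h$. The eigenvalue equation for $J$ gives $y_1=\theta/\sqrt k$, and $y_{i+1}=2y_i\cos\varphi-y_{i-1}$ for $1\le i<h$. Since $b\ge2$ and $\cos\varphi\ge\frac12$,
$$y_1-y_0\cos\varphi=\frac{a(\sqrt b-\cos\varphi)+(b-1)\cos\varphi}{\sqrt{kb}}\ge\frac1{2k}.$$
Take $i=\lfloor h/(2m+2)\rfloor\ge1$. Then $i\varphi\le\pi/2$, so $\cos i\varphi\ge0$ and $\sin i\varphi/\sin\varphi\ge2i/\pi$. By (3), $p_i(\theta)\ge i/(\pi k)\gg h$. Thus $K(\theta)\gg h^2$.

*Step 3: a conjugate $\eta$ well inside $(L,R)$.* The characteristic polynomial of $A$ is monic with integer coefficients. So $\theta$ is an algebraic integer, and its conjugates are eigenvalues of $A$ with the same multiplicity as $\theta$.

Let
$$Q(t)=4b-(t-a)^2=(R-t)(t-L)\in\mathbb Z[t].$$
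Then $0<Q(\theta)=4b\sin^2\varphi\ll h^{-2}$. The product of $Q(\eta)$ over all conjugates $\eta$ of $\theta$, including $\theta$ itself, is therefore a non-zero integer.

At most $2m$ conjugates lie outside $(L,R)$. Each of these has $|Q(\eta)|\le4k^2$, because $|\eta|\le k$. If all conjugates in $(L,R)$ have $Q(\eta)\le1$, then
$$1\le Q(\theta)\,(4k^2)^{2m}\ll h^{-2},$$
and we are done. So we may assume that some conjugate $\eta$ has $Q(\eta)>1$. This means that
$$\eta=a+2\sqrt b\cos\psi\qquad\text{with}\quad 0<\psi<\pi,\quad\sin\psi>\frac1{2\sqrt b}.$$

*Step 4: $K(\eta)\ll h$.* Write $p_i=p_i(\eta)$ and $P_i=\max(|p_i|,|p_{i+1}|)$. Then $P_0\le\sqrt k$. For $1\le i<D$, row $i$ of the eigenvalue equation gives $P_i\le3kP_{i-1}$.

If $i-1,i,i+1$ all lie in the head, or all lie in the tail, then row $i$ reads $p_{i+1}=2p_i\cos\psi-p_{i-1}$. These indices $i$ form at most two intervals. By (3), over any number of consecutive steps within one such interval, $P_i$ grows by a total factor of at most $1+2/\sin\psi\le1+4\sqrt b$. There are at most $m+4$ other indices. Hence, for all $i$,
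$$P_i\le\sqrt k\,(3k)^{m+4}(1+4\sqrt b)^2\ll1 .$$
With Lemma 2, this gives $K(\eta)\ll D+1\ll h$.

Since $\theta$ and $\eta$ have the same multiplicity, (F3) gives $h^2\ll K(\theta)=K(\eta)\ll h$. Therefore $h\ll1$. ∎

**Proof of the Theorem.** Either $h=1$, or one of Propositions 6 and 7 applies. In every case $h\ll1$. By Lemma 2, $D\le4^kh\ll1$; that is, $D\le k^{O(k^{3/2})}$. A graph of valency $k$ and diameter $D$ has at most $1+k+\dots+k^D$ vertices. So for each $k\ge3$ there are only finitely many distance-regular graphs of valency $k$. ∎
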